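\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lie}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}{\coloneqq}
\newcommand{\ftop}{f_{\mathrm{top}}}
\newcommand{\jd}{{j\mathord\downarrow}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
We give a short proof of the change of variables formula of Alldridge, Hilgert and Palzer for the Berezin integral on a supermanifold with corners. Once the characteristic function of the domain is smoothed, the formula reduces to Taylor's theorem and integration by parts. The boundary terms, in all codimensions at once, are recovered by dominated convergence.
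\end{abstract}

\title[Boundary Terms of the Berezin Integral]{Boundary Terms of the Berezin Integral:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The Berezin integral selects the top coefficient of an expansion in odd variables and integrates it over the even ones. For compactly supported integrands, the outcome is the same in all coordinates. On a domain with boundary this is no longer so: a nilpotent shift of the even coordinates adds derivatives to the top coefficient, and these leave \emph{boundary terms}.

Alldridge, Hilgert and Palzer \cite{AHP12} determined these terms globally, for domains with corners. They encode the choice of even coordinates on a supermanifold $M$ by a \emph{retraction} $\gamma\colon M\to M_0$. It yields a fibre integral $\gamma_!$, and thus an integral $\int_{(N,\gamma)}\omega=\int_{N_0}\gamma_!\omega$ over any open subspace $N$. Suppose that $N_0=\{\rho_1>0,\dotsc,\rho_n>0\}$ is a manifold with corners and that $\gamma'$ is a second retraction. Put $\tau=\gamma^*(\rho)$ and $\tau'=\gamma'^*(\rho)$. The main result of Ref.~\cite{AHP12} states that for every compactly supported Berezin density $\omega$ on $M$,
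\begin{equation}\label{eq:intro}
\int_{(N,\gamma')}\omega=\int_{(N,\gamma)}\omega+\sum_{H}\sum_{j\in J_H}\pm\int_{(H,\gamma_H)}\big(\omega_j.D^{\jd}\big)\big|_{H,\tau},
\qquad \omega_j=\frac{(\tau'-\tau)^j}{j!}\,\omega .
\end{equation}
The outer sum runs over the faces $H$ of all positive codimensions. The set $J_H$ consists of the multi-indices whose non-zero entries correspond exactly to the $\rho_i$ vanishing on $H$, and $\jd$ arises from $j$ by lowering these entries by one. The $D_i$ are vector fields dual to the $\tau_i$ near the boundary; they need not commute.

We prove this formula in full (Theorem~\ref{thm:main}) as follows. Let $F_\eps$ be a smoothing of the characteristic function of the positive orthant in $\RR^n$. Since $\omega$ has compact support, no boundary terms arise in the computation
\[
\int_M\omega\,F_\eps(\tau')
=\sum_j\int_M\omega_j\,(\partial^jF_\eps)(\tau)
=\sum_j\int_M\big(\omega_j.D^{\jd}\big)\,(\partial^{j-\jd}F_\eps)(\tau).
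\]
The first step is Taylor's formula, and the second is integration by parts. On the right, $F_\eps$ is differentiated at most once in each variable, so the last factor is an approximate delta function of a face. Letting $\eps\to0$ gives Equation~\eqref{eq:intro}, term by term.

The original proof, which to our knowledge is the only previous one in this generality, builds on the work of Rothstein \cite{Ro87}. On a chart, the two retractions are related by an automorphism. This is written as a differential operator, and its action on densities is computed by taking the adjoint. The resulting coordinate formula \cite[Theorem~4.4]{AHP12} is converted into \eqref{eq:intro} in four steps: one treats an orthant with its coordinate vector fields, passes to general $D_i$, transports all boundary data along charts, and glues. The present argument needs neither the automorphism nor the coordinate formula, and the computation above takes place on $M$ itself. Charts are used only to evaluate one limit (Lemma~\ref{lem:limit}), which involves a single retraction and no vector fields. No result of Ref.~\cite{AHP12} is assumed. From the theory of integration on supermanifolds we take only the classical compactly supported case, which is already needed to define $\gamma_!$.

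The idea of describing a domain by the step function of an even superfunction, and of expanding it in the nilpotent part, is not new. It goes back to Berezin \cite{Be87}; see also Voronov \cite{Vo92} and Witten \cite[\S3]{Wi12}. In flat superspace, Coulembier, De Bie and Sommen \cite{CDS09} and Guzm\'an Ad\'an and Sommen \cite{GS18} use this expansion to \emph{define} the integral over a domain given by one inequality. Smoothing a step function is likewise a familiar way to prove the divergence theorem. Our contribution is to show that these two devices give a complete proof of \eqref{eq:intro}, with corners and with arbitrary $D_i$. The framework and the statement are those of Ref.~\cite{AHP12}; for applications, see also Ref.~\cite{Gr13}.

\smallskip
The paper is arranged as follows. Section~\ref{sec:integral} collects the standard facts we use and recalls the integral attached to a retraction. Section~\ref{sec:smooth} contains the Taylor expansion. In Section~\ref{sec:corners}, we recall the boundary data of a supermanifold with corners, prove the theorem, and close with two corollaries and some examples.

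\section{The Berezin integral and retractions}\label{sec:integral}

Throughout, $M=(M_0,\OO_M)$ is a real supermanifold of dimension $(p,q)$ in the sense of Ref.~\cite{Le80}, with $M_0$ Hausdorff and second countable. Supports are closed subsets of $M_0$, and `near a set' means `on an open neighbourhood of that set'. The embedding of the underlying manifold is $j_M\colon M_0\to M$, and $f_0\defi j_M^*(f)$.

A family $\tau=(\tau_1,\dotsc,\tau_n)$ of even superfunctions is the pullback of the standard coordinates under a unique morphism $M\to\RR^n$ \cite[Theorem~2.1.7]{Le80}. We write $G(\tau)$ for the pullback of $G\in C^\infty(\RR^n)$. For a vector field $X$, the chain rule reads
\begin{equation}\label{eq:chain}
X\big(G(\tau)\big)=\sum_{l=1}^nX(\tau_l)\,(\partial_lG)(\tau).
\end{equation}

\begin{definition}
A \emph{retraction} is a morphism $\gamma\colon M\to M_0$ with $\gamma\circ j_M=\id_{M_0}$. A local coordinate system $x=(u,\xi)$ is \emph{adapted} to $\gamma$ if $u=\gamma^*(u_0)$.
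\end{definition}

Locally, every coordinate system $u_0$ on $M_0$ underlies one adapted to $\gamma$. Conversely, every coordinate system is adapted to a unique retraction on its domain. In adapted coordinates, a superfunction has a unique expansion $f=\sum_\nu\gamma^*(f_\nu)\xi^\nu$, and we let $\ftop$ be the coefficient of $\xi_1\dotsm\xi_q$. The uniqueness of the morphism $M\to\RR^n$ above gives
\begin{equation}\label{eq:compose}
G\big(\gamma^*(\rho)\big)=\gamma^*(G\circ\rho)\qquad\text{for }\rho\in C^\infty(M_0,\RR^n).
\end{equation}

A \emph{Berezin density} is locally of the form $f|Dx|$. Under a change of coordinates, $|Dx|$ is multiplied by the Berezinian of the Jacobian matrix and by the sign of the underlying Jacobian determinant. We fix an arbitrary sign convention $s(p,q)\in\ZZ_2$. Berezin's classical theorem \cite[Theorem~2.4.5]{Le80}, combined with a partition of unity, says the following.

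\begin{theorem}\label{thm:berezin}
There is a unique linear functional $\int_M$ on the compactly supported Berezin densities such that
\[
\int_Mf|Dx|=(-1)^{s(p,q)}\int\ftop\,|du_0|
\]
whenever $f$ has compact support in the domain of a coordinate system $x=(u,\xi)$.
\end{theorem}

\begin{definition}
The \emph{fibre integral} of a Berezin density $\omega$ along a retraction $\gamma$ is the density $\gamma_!\omega$ on $M_0$ given in adapted coordinates by
\[
\gamma_!\big(f|Dx|\big)\defi(-1)^{s(p,q)}\ftop\,|du_0|.
\]
For an open subspace $N\subseteq M$, we set $\int_{(N,\gamma)}\omega\defi\int_{N_0}\gamma_!\omega$, provided that this converges absolutely.
\end{definition}

These local expressions agree on overlaps. Indeed, for a test function $h$ supported in the chart, Theorem~\ref{thm:berezin} gives
\begin{equation}\label{eq:fibre}
\int_{M_0}h\,\gamma_!\omega=\int_M\omega\,\gamma^*(h),
\end{equation}
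and the right hand side involves no coordinates. By a partition of unity, Equation~\eqref{eq:fibre} holds for all $h\in C^\infty(M_0)$ if $\omega$ has compact support.

Finally, we recall integration by parts. The Lie derivative $\Lie_X$ of Berezin densities is a local operator obeying the graded Leibniz rule, and $\int_M\Lie_X\omega=0$ for compactly supported $\omega$ \cite[Lemmas~2.4.6 and~2.4.8]{Le80}. Products of vector fields act on Berezin densities from the right, by
\[
\omega.X\defi-(-1)^{|X||\omega|}\Lie_X\omega,\qquad\omega.(AB)\defi(\omega.A).B.
\]
The Leibniz rule takes the form $\omega X(h)-(\omega.X)h=(-1)^{|X||\omega|}\Lie_X(\omega h)$. Integrating and iterating, we obtain
\begin{equation}\label{eq:parts}
\int_M\omega\,A(h)=\int_M(\omega.A)\,h
\end{equation}
for every product $A$ of vector fields, every superfunction $h$, and every compactly supported $\omega$.

\section{Boundary terms---the smooth picture}\label{sec:smooth}

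The only comparison of two retractions that we need is Taylor's formula. We use the usual notation for multi-indices $j\in\NN_0^n$.

\begin{lemma}\label{lem:taylor}
Let $\tau$ and $\tau'$ be families of $n$ even superfunctions with $\tau_0=\tau'_0$. Then $(\tau'-\tau)^j=0$ for $|j|>q/2$, and for all $G\in C^\infty(\RR^n)$,
\[
G(\tau')=\sum_j\frac{(\tau'-\tau)^j}{j!}\,(\partial^jG)(\tau).
\]
\end{lemma}

\begin{proof}
Locally, each $\tau_i'-\tau_i$ is a sum of terms of degree at least two in the $q$ odd coordinates. This gives the first claim. For the second, put $m=\lfloor q/2\rfloor$. By Taylor's theorem, there are $R_j\in C^\infty(\RR^{2n})$ with
\[
G(t')=\sum_{|j|\le m}\frac{(t'-t)^j}{j!}\,\partial^jG(t)+\sum_{|j|=m+1}(t'-t)^jR_j(t,t').
\]
Pull this back along $(\tau,\tau')\colon M\to\RR^{2n}$. The remainder vanishes by the first claim.
\end{proof}

\section{Boundary terms---the passage to corners}\label{sec:corners}

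We first recall from Ref.~\cite{AHP12} the objects which occur in the formula.

\begin{definition}
Smooth functions $\rho=(\rho_1,\dotsc,\rho_n)$ on $M_0$ are \emph{boundary functions} if, at every point, those which vanish there have linearly independent differentials. The open subspace $N\subseteq M$ over $N_0=\{\rho_i>0\text{ for all }i\}$ is then called a \emph{supermanifold with corners}. For $S\subseteq\{1,\dotsc,n\}$, put
\begin{align*}
H^S_0&\defi\{\rho_i=0\text{ for }i\in S,\ \rho_l>0\text{ for }l\notin S\},\\
J_S&\defi\{j\in\NN_0^n\mid j_i>0\iff i\in S\}.
\end{align*}
The non-empty $H_0^S$ with $S\neq\emptyset$ are the \emph{boundary manifolds} of $N_0$.
\end{definition}

The sets $J_S$ partition $\NN_0^n$. Let $e_1,\dotsc,e_n$ be the unit multi-indices and $e_S\defi\sum_{i\in S}e_i$. For $j\in J_S$, we put $\jd\defi j-e_S$.

From now on, we fix boundary functions $\rho$ and a retraction $\gamma$, and set $\tau\defi\gamma^*(\rho)$. Around any common zero of $\rho_S=(\rho_i)_{i\in S}$, there are coordinates $(\rho_S,y)$ on $M_0$, and hence adapted coordinates
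\begin{equation}\label{eq:chart}
x=(\tau_S,\tilde x),\qquad\tilde x=(\gamma^*(y),\xi).
\end{equation}

\begin{definition}
The \emph{boundary supermanifold} $H=H^S$ is the subsupermanifold over $H_0^S$ cut out by the equations $\tau_S=0$. It has dimension $(p-|S|,q)$, and its embedding $\iota\colon H\to M$ yields local coordinates $\iota^*(\tilde x)$. As $\gamma^*$ sends the ideal generated by $\rho_S$ into that generated by $\tau_S$, it induces a retraction $\gamma_H$ on $H$, with $\gamma_H^*(h|_{H_0})=\iota^*\gamma^*(h)$. The \emph{restriction} of a Berezin density $\alpha=f|Dx|$ is
\[
\alpha|_{H,\tau}\defi\iota^*(f)\,|D\iota^*(\tilde x)|.
\]
We write $B(\tau)$ for the set of non-empty $H^S$ with $S\neq\emptyset$, and abbreviate $J_H\defi J_S$ and $c_H\defi(-1)^{s(\dim N)+s(\dim H)}$.
\end{definition}

The restriction does not depend on $\tilde x$. Indeed, a change of coordinates which keeps $\tau_S$ has a block triangular Jacobian whose $\tau_S$-block is the identity, and $\iota^*$ of the other diagonal block is the Jacobian on $H$. Since $\iota^*(\tilde x)$ is adapted to $\gamma_H$, the definitions give
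\begin{equation}\label{eq:face}
(\gamma_H)_!\big(\alpha|_{H,\tau}\big)=(-1)^{s(\dim H)}\ftop(0,y)\,|dy|.
\end{equation}
We also allow $S=\emptyset$, for which $H=N$, $\gamma_H=\gamma$ and $c_H=1$. Integrals over an empty $H^S$ are zero.

\begin{definition}\label{def:D}
Let $Z_i\defi\{\rho_i=0,\ \rho_l\ge0\text{ for all }l\}$ be the union of the boundary manifolds on which $\rho_i$ vanishes. A \emph{family of boundary superderivations} consists of vector fields $D_i$, defined near $Z_i$, such that
\[
D_i(\tau_l)=\delta_{il}\quad\text{near }Z_i\cap Z_l\qquad(i,l=1,\dotsc,n).
\]
We put $D^j\defi D_1^{j_1}\dotsm D_n^{j_n}$.
\end{definition}

In Ref.~\cite{AHP12}, $D_i$ is defined on an open set $U_i$ containing $Z_i$ (see Lemma~5.14 and the comments following Theorem~5.15 there), and $D_i(\tau_l)=\delta_{il}$ is required on $U_i\cap U_l$. All such families are therefore covered.

Only the germ of $D_i$ along the closed set $Z_i$ will enter the formula. Multiplying by a cutoff function equal to $1$ near $Z_i$, we may and do assume that $D_i$ is defined on all of $M$.

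\medskip
We now smooth the domain. Fix $\chi\in C^\infty(\RR)$ with $\chi(t)=0$ for $t\le0$ and $\chi(t)=1$ for $t\ge1$. For $\eps>0$ and $j\in\NN_0^n$, define
\[
F_\eps(t)\defi\prod_{i=1}^n\chi(t_i/\eps),\qquad\Theta^\eps_j\defi(\partial^jF_\eps)(\tau).
\]
By Equation~\eqref{eq:compose}, we have $\Theta_j^\eps=\gamma^*\big((\partial^jF_\eps)\circ\rho\big)$, so
\begin{equation}\label{eq:supp}
\supp\Theta_j^\eps\subseteq\{\rho_l\ge0\text{ for all }l,\ \rho_i\le\eps\text{ whenever }j_i>0\}.
\end{equation}

\begin{lemma}\label{lem:raise}
Let $K\subseteq M_0$ be compact. For all sufficiently small $\eps$, and all $S$ and $j\in J_S$, we have $\Theta_j^\eps=D^{\jd}\big(\Theta^\eps_{e_S}\big)$ near $K$.
\end{lemma}

\begin{proof}
Since $D^{\jd}$ contains only factors $D_i$ with $i\in S$, it suffices to show that $D_i(\Theta^\eps_j)=\Theta^\eps_{j+e_i}$ near $K$ whenever $j_i>0$. By the chain rule \eqref{eq:chain},
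\[
D_i(\Theta^\eps_j)=\sum_lD_i(\tau_l)\,\Theta^\eps_{j+e_l}.
\]
By \eqref{eq:supp}, the set $K\cap\supp\Theta^\eps_{j+e_l}$ lies in
\[
K\cap\{\rho_1,\dotsc,\rho_n\ge0,\ \rho_i\le\eps,\ \rho_l\le\eps\}.
\]
These compact sets do not depend on $j$, and they decrease to $K\cap Z_i\cap Z_l$ as $\eps\to0$. For small $\eps$, they are thus contained in an open set on which $D_i(\tau_l)=\delta_{il}$. Hence, near $K$, we may replace $D_i(\tau_l)$ by $\delta_{il}$ in the sum.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\alpha$ be a compactly supported Berezin density, $S\subseteq\{1,\dotsc,n\}$, and $H=H^S$. Then
\[
\lim_{\eps\to0}\int_M\alpha\,\Theta^\eps_{e_S}=c_H\int_{(H,\gamma_H)}\alpha|_{H,\tau},
\]
and the integral on the right converges absolutely.
\end{lemma}

\begin{proof}
By a partition of unity, we may assume either that some $\rho_i$ with $i\in S$ has no zero on $\supp\alpha$, or that $\alpha=f|Dx|$ is supported in a chart of the form \eqref{eq:chart}. In the first case, the right hand side vanishes, and by \eqref{eq:supp} so does $\alpha\,\Theta^\eps_{e_S}$ for small $\eps$.

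In the second case, Theorem~\ref{thm:berezin} and the substitution $\rho_S=\eps r$ give
\[
\int_M\alpha\,\Theta^\eps_{e_S}=(-1)^{s(p,q)}\iint\ftop(\eps r,y)\prod_{i\in S}\chi'(r_i)\prod_{l\notin S}\chi\Big(\frac{\rho_l(\eps r,y)}\eps\Big)\,dr\,dy,
\]
where the integrand is zero outside the chart. It is bounded and supported in a compact set, both uniformly in $\eps$. By the independence of the boundary functions, the $y$ with $\rho_l(0,y)=0$ for some $l\notin S$ form a null set. For all other $y$ with $(0,y)$ in the chart, the last product tends to $1$ if $(0,y)\in H_0$, and to $0$ otherwise. As $\int\chi'=1$, dominated convergence gives the limit
\[
(-1)^{s(p,q)}\int_{\{y\,\mid\,(0,y)\in H_0\}}\ftop(0,y)\,dy.
\]
This integral converges absolutely, and Equation~\eqref{eq:face} identifies it with the right hand side.
\end{proof}

We can now prove Theorem~5.15 of Ref.~\cite{AHP12}.

\begin{theorem}[Change of variables formula]\label{thm:main}
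Let $N\subseteq M$ be a supermanifold with corners, with boundary functions $\rho$. Let $\gamma,\gamma'$ be retractions on $M$, and let $D$ be a family of boundary superderivations for $\tau=\gamma^*(\rho)$. For every compactly supported Berezin density $\omega$ on $M$,
\[
\int_{(N,\gamma')}\omega=\int_{(N,\gamma)}\omega+\sum_{H\in B(\tau)}\sum_{j\in J_H}(-1)^{s(\dim N)+s(\dim H)}\int_{(H,\gamma_H)}\big(\omega_j.D^{\jd}\big)\big|_{H,\tau},
\]
where $\omega_j\defi\frac1{j!}\big(\gamma'^*(\rho)-\gamma^*(\rho)\big)^j\omega$ vanishes for $|j|>q/2$.
\end{theorem}

\begin{proof}
Put $\tau'=\gamma'^*(\rho)$. Apply Lemma~\ref{lem:taylor}, then Lemma~\ref{lem:raise} with $K=\supp\omega$, and then Equation~\eqref{eq:parts}. For small $\eps$, this gives the finite sums
\begin{equation}\label{eq:main}
\begin{split}
\int_M\omega\,F_\eps(\tau')
=\sum_j\int_M\omega_j\,\Theta^\eps_j
&=\sum_S\sum_{j\in J_S}\int_M\omega_j\,D^{\jd}\big(\Theta^\eps_{e_S}\big)\\
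&=\sum_S\sum_{j\in J_S}\int_M\big(\omega_j.D^{\jd}\big)\,\Theta^\eps_{e_S}.
\end{split}
\end{equation}
Let $\eps\to0$ and use Lemma~\ref{lem:limit}. Applied to $\gamma'$ and $S=\emptyset$, it shows that the left hand side tends to $\int_{(N,\gamma')}\omega$. On the right, $S=\emptyset$ forces $j=0$ and yields $\int_{(N,\gamma)}\omega$. The remaining $S$ yield the boundary terms.
\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}[(i)]
\item The proof identifies the term with index $j$ as $\lim_{\eps\to0}\int_M\omega_j\,\Theta_j^\eps$. Each single term is therefore independent of the choice of $D$, and of the order of the factors in $D^{\jd}$.
\item It is enough that $\supp\omega\cap\{\rho_1,\dotsc,\rho_n\ge0\}$ be compact. Multiplying $\omega$ by a compactly supported function equal to $1$ near this set changes none of the terms.
\end{enumerate}
\end{remarks}

Integrating by parts on $M_0$ instead of $M$ gives the variant with ordinary vector fields \cite[Corollary~5.17]{AHP12}.

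\begin{corollary}
Let $A_i$ be vector fields on $M_0$, defined near $Z_i$, with $A_i(\rho_l)=\delta_{il}$ near $Z_i\cap Z_l$. Then, in the notation of Theorem~\ref{thm:main},
\[
\int_{(N,\gamma')}\omega=\int_{(N,\gamma)}\omega+\sum_{H\in B(\tau)}\sum_{j\in J_H}\int_{H_0}\big((\gamma_!\omega_j).A^{\jd}\big)\big|_{H_0,\rho}.
\]
\end{corollary}

\begin{proof}
By Equation~\eqref{eq:fibre}, $\int_M\omega_j\,\Theta^\eps_j=\int_{M_0}\big((\partial^jF_\eps)\circ\rho\big)\,\gamma_!\omega_j$. Insert this after the first equality in \eqref{eq:main}, and carry out the rest of the proof on $M_0$, viewed as a supermanifold of dimension $(p,0)$ with the convention $s=0$.
\end{proof}

Lemma~\ref{lem:limit} also yields Stokes's theorem for densities on a supermanifold with corners.

\begin{corollary}
For a vector field $X$ and a compactly supported Berezin density $\alpha$ on $M$,
\[
\int_{(N,\gamma)}\alpha.X=\sum_{i=1}^nc_{H_i}\int_{(H_i,\gamma_{H_i})}\big(\alpha\,X(\tau_i)\big)\big|_{H_i,\tau},\qquad H_i\defi H^{\{i\}}.
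\]
\end{corollary}

\begin{proof}
Equations \eqref{eq:parts} and \eqref{eq:chain} give $\int_M(\alpha.X)\,\Theta_0^\eps=\sum_i\int_M\alpha\,X(\tau_i)\,\Theta^\eps_{e_i}$. Now let $\eps\to0$.
\end{proof}

\begin{examples}
We take $s=0$, the standard coordinates $x=(u,\xi)$ with their retraction $\gamma$, and $\rho=u_0$, $D_i=\partial/\partial u_i$.
\begin{enumerate}[(i)]
\item On $\RR^{2|6}$, let $\gamma'^*(u_0)=v$, where
\[
v_1=u_1+\xi_1\xi_2+\xi_3\xi_4,\qquad v_2=u_2+\xi_5\xi_6.
\]
Let $\omega=g(u)|Dx|$ with $g\in C_c^\infty(\RR^2)$. Then $|D(v,\xi)|=|Dx|$, and Lemma~\ref{lem:taylor} shows that $\gamma'_!\omega=-\partial_1^2\partial_2g\,|du_0|$. Its integral over the quadrant is $-\partial_1g(0,0)$. On the right hand side of the theorem, only $j=(2,1)$ produces a top coefficient. The corresponding face is the corner, and $\omega_j.D_1=-(\partial_1g)(u)\,\xi_1\dotsm\xi_6\,|Dx|$ contributes $-\partial_1g(0,0)$, as it should.
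\item The support hypothesis cannot be replaced by mere convergence of the integrals. On $\RR^{1|2}$, let $\gamma'^*(u_0)=u+\xi_1\xi_2$ and $\omega=|Dx|$. Both $\gamma_!\omega$ and $\gamma'_!\omega$ vanish, but the boundary term at the origin equals $1$. The compensating term has escaped to infinity.
\end{enumerate}
\end{examples}

\end{document}
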